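\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\begin{center}
{\Large Global Games beyond Strategic Complementarities:\\ Necessity and Persistent Multiplicity}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In binary-action global games with strategic complementarities, vanishing private noise of any shape selects a single threshold equilibrium. Leading applications satisfy only single crossing, and whether other equilibria then exist has been an open question. We show that complementarities are necessary. If the gain from an action falls anywhere with the share of players taking it, at the threshold state, then the selection fails for some smooth noise distribution. Under single crossing, the number of equilibria then grows without bound as the noise vanishes, and some stay bounded away from every threshold strategy. Monotone likelihood ratios do not restore uniqueness: for every symmetric log-concave noise, including the uniform and the normal, the same failure occurs for some single-crossing payoffs. As an application, uniqueness in the bank-run model of Goldstein and Pauzner (2005) does not extend to general noise.

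\medskip\noindent
\textbf{Keywords:} global games; equilibrium selection; single crossing; bank runs.\\
\textbf{JEL Classifications:} C72, D82, G21.
\end{abstract}

\section{Introduction}

Global games (Carlsson and van Damme, 1993; Morris and Shin, 1998) are the usual way to obtain a determinate prediction from a coordination problem. Players see the state with a little private noise, and all equilibria but one disappear. With two actions and a continuum of symmetric players, the survivor does not depend on the noise distribution: players best respond to the uniform, or \emph{Laplacian}, belief about the share of others who act. The argument rests on strategic complementarities, which important applications lack. In a bank run, for example, once the bank is exhausted each further withdrawal lowers the return to joining the run.

Two substitutes are in use. Goldstein and Pauzner (2005) prove uniqueness for a particular shape of payoffs and uniform noise. Morris and Shin (2003, Lemma 2.3) assume single-crossing payoffs and noise with monotone likelihood ratios. They obtain a unique \emph{threshold} equilibrium, and point out that this does not exclude non-monotone equilibria. It has thus remained unclear whether complementarities are a convenience of the proof or a requirement of the result.

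We show that they are a requirement. Suppose that, at the Laplacian threshold, the gain from acting decreases in the share who act on some interval, however short and however slight the decrease. Theorem~\ref{thm:main} produces a smooth, bounded noise distribution under which the Laplacian selection fails. For separable payoffs this completes a characterization: the selection holds for all noise distributions if and only if actions are strategic complements.

Under single crossing the failure is severe. The noise distribution is held fixed while its scale $\sigma$ vanishes, and there are at least a constant times $1/\sigma$ equilibria. In some of them, play alternates between the two actions across an interval of signals whose length does not shrink. The prior is flat, so public information plays no part.

The method reverses the usual order of reasoning. We first write down a strategy with many switch points, and then look for primitives that support it. The obstacle is that there are of the order of $1/\sigma$ indifference conditions. Their alternating partial sums, however, are almost local: each is governed by the switch points near a single gap. It is enough that each sum change sign as its own gap varies.

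We give two applications. The first answers the question left by Morris and Shin (2003). For \emph{every} symmetric log-concave noise, multiplicity persists for some single-crossing payoffs arbitrarily close to those of the linear investment game (Theorem~\ref{thm:logconcave}). The second shows that multiplicity persists in the Goldstein--Pauzner model itself, with its own payoffs and prior, for some noise distribution.

Section~\ref{sec:model} sets out the model and the characterization, and Section~\ref{sec:apps} contains the applications. Section~\ref{sec:aggregate} describes an aggregate prediction that survives, and Section~\ref{sec:conclusion} concludes.

\subsection{Related literature}

Limit uniqueness under complementarities is due to Carlsson and van Damme (1993), Morris and Shin (2003), and Frankel, Morris and Pauzner (2003). Without them, single crossing and monotone likelihood ratios still deliver monotone equilibria (Athey, 2001). The closest results are the two quoted above. The condition of Goldstein and Pauzner (2005), one-sided complementarities, asks that the gain from waiting be monotone wherever it is positive. We show that their theorem survives neither a weakening of this condition to single crossing nor a move to arbitrary noise.

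Karp, Lee and Mason (2007) find that strong congestion makes equilibrium strategies non-monotone; see Hoffmann and Sabarwal (2014) on their existence proof. Here an arbitrarily weak departure from complementarities suffices, and in Theorem~\ref{thm:logconcave} the threshold equilibrium continues to exist alongside the others. Hoffmann and Sabarwal (2018) obtain selection results with strategic substitutes, and Golden (2026) relates limit uniqueness in two-player games to better-response cycles.

Other work restores multiplicity by changing the environment: through prices (Angeletos and Werning, 2006), learning over time (Angeletos, Hellwig and Pavan, 2007), or a hidden defense of the regime (Lukyanov and Yosifov, 2026). Weinstein and Yildiz (2007) allow general perturbations of higher-order beliefs. We keep the static model with additive i.i.d.\ noise.

Some of our tools are borrowed. Describing a solution by its switch points, and assembling solutions from weakly interacting fronts, are familiar from pattern formation (Amari, 1977; Carr and Pego, 1989). Maximizing an ex ante potential follows Ui (2001). Deviations that translate a whole strategy are central to Morris and Yang (2022), and the identity in Section~\ref{sec:aggregate} is akin to the belief constraint of S\'akovics and Steiner (2012).

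\section{The model, selection, and necessity}\label{sec:model}

We describe the games and recall the classical selection result. We then give a sufficient condition for multiplicity and use it to prove the converse.

\subsection{Symmetric binary-action global games}

Each of a unit continuum of players chooses action $0$ or $1$. When a share $l$ chooses $1$ and the state is $\theta$, the gain from choosing $1$ is $\pi(l,\theta)$. The state has the improper uniform prior on $\mathbb R$. A player observes $x=\theta-\sigma z$, where $\sigma>0$ and $z$ is i.i.d.\ across players with density $g$ and distribution function $G$.\footnote{The minus sign simplifies formulas and is immaterial.} We call $g$ \emph{regular} if it has finite variance and bounded variation, with $\int|z|\,|\mathrm dg(z)|<\infty$. Smooth compactly supported densities and log-concave densities are regular.

A strategy is a measurable map $a:\mathbb R\to[0,1]$ from signals to the probability of action $1$. It induces the aggregate $l(\theta)=\E\,a(\theta-\sigma z)$ and the interim gain
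\[
u(x)=\E\,\pi\big(l(x+\sigma z),\,x+\sigma z\big).
\]
It is an \emph{equilibrium} if $a(x)=1$ whenever $u(x)>0$ and $a(x)=0$ whenever $u(x)<0$. This is the common-value model, which is our default. In the \emph{private-value} model, the second argument of $\pi$ is $x$.

Let $\Pi(l,\theta):=\int_0^l\pi(m,\theta)\dd m$ and $L(\theta):=\Pi(1,\theta)$. We use the following assumptions.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item \textbf{Smoothness}: $\pi$ and $\pi_\theta$ are continuous, $|\pi_\theta|\le K<\infty$, and each $\pi(\cdot,\theta)$ is continuously differentiable outside a finite set.
\item \textbf{State monotonicity}: $\pi_\theta\ge0$.
\item \textbf{Laplacian threshold}: $L$ has a unique zero, normalized to $\theta^*=0$.
\item \textbf{Limit dominance}: for some $\bar\theta>0$, $\pi(l,-\bar\theta)<0<\pi(l,\bar\theta)$ for all $l$.
\item \textbf{Coordination}: $\pi(0,0)<0<\pi(1,0)$.
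\end{enumerate}
Assumption (A5) says that the complete-information game at the threshold has two strict equilibria. Payoffs there play a special role, so we write
\[
h(l):=\pi(l,0),\qquad \Phi(l):=\int_0^l h(m)\dd m,\qquad \|h\|:=\max|h|.
\]
By (A3), $\Phi(0)=\Phi(1)=0$. Payoffs have \emph{strategic complementarities} if each $\pi(\cdot,\theta)$ is nondecreasing. They satisfy \emph{single crossing} if, for each $\theta$, there is $l^*\in[-\infty,\infty]$ with $\pi(l,\theta)<0$ for $l<l^*$ and $\pi(l,\theta)>0$ for $l>l^*$. Single crossing implies $\Phi\le0$.

\subsection{Selection and multiplicity}

\begin{definition}
The \emph{Laplacian selection holds} for $(\pi,g)$ if, for every $\delta>0$ and all small enough $\sigma$, every equilibrium has $a=0$ on $(-\infty,-\delta)$ and $a=1$ on $(\delta,\infty)$.
\end{definition}

The next result is due to Morris and Shin (2003). We include its short proof.

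\begin{proposition}\label{prop:classic}
Assume (A1)--(A4). With strategic complementarities, the Laplacian selection holds for every regular $g$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:classic}.
\end{proof}

Our negative results take the following strong form.

\begin{definition}
\emph{Multiplicity is persistent} for $(\pi,g)$ if there are $\delta_0,\alpha,\beta>0$ and an infinite arithmetic progression $\mathcal N$ of odd integers with the following property. Whenever $N\in\mathcal N$ and $N\sigma\le\delta_0$, there is a pure equilibrium with exactly $N$ switch points, consecutive ones being between $\alpha\sigma$ and $\beta\sigma$ apart. These switch points all tend to $0$ as $N\sigma\to0$.
\end{definition}

There are then at least a constant times $1/\sigma$ equilibria for small $\sigma$. Those with $N$ fixed converge to the Laplacian threshold, while those with $N\sigma\to\delta_0$ do not approach any threshold. To see this, group the $N-1$ bounded intervals of constancy into adjacent pairs. Each pair not containing a given cutoff $x^*$ includes an interval on which $a$ disagrees with that cutoff, so
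\[
\int\big|a(x)-1\{x>x^*\}\big|\dd x\ \ge\ \tfrac12(N-3)\alpha\sigma .
\]
The same bound, less $\sigma\E|z|$, holds for the aggregate $l$. Both the Laplacian selection and limit uniqueness therefore fail.

\subsection{Patterns and the necessity of complementarities}

Measure signals and states in units of $\sigma$. A \emph{configuration} is a list $x_1<\dots<x_N$ with $N$ odd. It stands for the pure strategy $a$ that equals $0$ below $x_1$ and changes action at each $x_i$. Write $s_i:=(-1)^{i+1}$, and let $d_j:=x_{j+1}-x_j$ be the $j$th gap. Define
\[
l_j(t):=\sum_{i\le j}s_iG(t-x_i),\qquad l:=l_N,\qquad U(y):=\int g(t-y)\,h(l(t))\dd t .
\]
Here $l$ is the aggregate, and $U$ is the interim gain with payoffs frozen at the threshold state. The function $l_j$ is the aggregate of the strategy that stops switching after $x_j$. It runs from $0$ to $e_j$, where $e_j=1$ for odd $j$ and $e_j=0$ for even $j$. Since $\int h(l_j)\,l_j'\dd t=\Phi(e_j)=0$,
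\begin{equation}\label{eq:T}
T_j:=\sum_{i\le j}s_iU(x_i)=\int h(l)\,l_j'\dd t=\int\big[h(l)-h(l_j)\big]\,l_j'\dd t .
\end{equation}
In particular $T_N=0$, and we set $T_0:=0$. One can read $T_j$ as the incentive to shift the first $j$ switch points jointly to the left. The last expression shows that it is determined near the $j$th gap, since $l-l_j$ is small far to the left of the gap and $l_j'$ is small far to the right.

\begin{definition}
A \emph{pattern} for $(h,g)$ consists of numbers $\gamma,r>0$, periodic sequences of intervals $[\alpha_j,\beta_j]\subset(2r,\infty)$ and signs $\tau_j\in\{-1,1\}$, and an infinite arithmetic progression $\mathcal N$ of odd integers. Every configuration with $N\in\mathcal N$ and all $d_j\in[\alpha_j,\beta_j]$ must satisfy:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item \textbf{Sign change}: $\tau_jT_j\ge\gamma$ if $d_j=\alpha_j$, and $\tau_jT_j\le-\gamma$ if $d_j=\beta_j$.
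\item \textbf{Strict incentives}: $s_iU'(y)\ge\gamma$ if $|y-x_i|\le r$, and $(2a(y)-1)U(y)\ge\gamma$ if $y$ is at least $r$ away from every switch point.
\end{enumerate}
\end{definition}

A pattern makes no reference to $\sigma$ or to payoffs away from the threshold. It nevertheless generates exact equilibria.

\begin{lemma}\label{lem:chain}
Assume (A1)--(A3) and let $g$ be regular. If $(h,g)$ has a pattern, then multiplicity is persistent, with common values and with private values.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:chain}.
\end{proof}

The main step is to turn any violation of complementarities into a pattern.

\begin{lemma}\label{lem:design}
Assume (A1), (A3), (A5) and $\Phi\le0$. If $h$ is not nondecreasing, then $(h,g)$ has a pattern for some $C^\infty$ density $g$ with compact support.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:design}.
\end{proof}

The density is uniform except for five small blocks of mass. A narrow block at the $\lambda$-quantile makes nearby switch points interact through the slope of $h$ at $\lambda$ or $1-\lambda$. Four blocks exploit slopes of both signs to replace a single switch by a tight cluster of switches. The fifth lies far out in the tail and couples neighboring clusters. Because the clusters oscillate, this coupling changes sign with their distance.

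\begin{theorem}\label{thm:main}
Assume (A1)--(A5), and suppose that $\pi(\cdot,\theta^*)$ is not nondecreasing. Then the Laplacian selection fails for some $C^\infty$ density $g$ with compact support. If $\Phi\le0$, in particular under single crossing, $g$ can be chosen so that multiplicity is persistent, with common values and with private values.
\end{theorem}
\begin{proof}
If $\Phi\le0$, combine Lemmas~\ref{lem:chain} and~\ref{lem:design}.

Suppose instead that $\Phi(m)>0$ for some $m$. Take any smooth $g$ supported in $[-1,1]$, and let $\sigma<1$ and $X:=\bar\theta+1$. Among strategies equal to $0$ below $-X$ and to $1$ above $X$, maximize
\[
V(a):=\int\big[\Pi(l(\theta),\theta)-\Pi(1\{\theta>0\},\theta)\big]\dd\theta .
\]
The feasible set is weak$^*$ compact and $V$ is weak$^*$ continuous, so there is a maximizer $a$. The derivative of $V$ toward a feasible $\hat a$ is $\int u(x)(\hat a(x)-a(x))\dd x$. Hence $a$ is a best response almost everywhere on $[-X,X]$, and it is one elsewhere by (A2) and (A4). After a change on a null set, $a$ is an equilibrium.

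Choose $\delta\in(0,1)$ such that $\Pi(m,\theta)-\Pi(1\{\theta>0\},\theta)\ge\Phi(m)/2$ for $|\theta|\le\delta$. Comparing $a$ with the strategy equal to $m$ on $[-\delta,\delta]$ and to $1\{x>0\}$ elsewhere gives $V(a)\ge\delta\Phi(m)-O(\sigma)$. The Laplacian selection would force $V(a)\to0$.
\end{proof}

So complementarities at every state are sufficient, and complementarities at the threshold state are necessary. The two conditions coincide when payoffs are separable.

\begin{corollary}\label{cor:iff}
Let $\pi(l,\theta)=\xi(\theta)k(l)+b(\theta)$ with $\xi>0$, and assume (A1)--(A5). The Laplacian selection holds for every regular $g$ if and only if $k$ is nondecreasing.
\end{corollary}

\begin{remark}\label{rem:local}
When $g$ has compact support, Lemma~\ref{lem:chain} needs much less than stated. It suffices that (A1) hold near $\theta^*$, that $L$ cross zero strictly from below there, and that $\pi(0,\theta)<0$ for $\theta\le\theta^*$ and $\pi(1,\theta)>0$ for $\theta\ge\theta^*$. With common values, it also allows any prior density that is positive and $C^1$ near $\theta^*$. Both points are verified at the end of Appendix~\ref{app:chain}.
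\end{remark}

\section{Applications}\label{sec:apps}

We first fix the noise and choose the payoffs. We then take the payoffs of a standard model and choose the noise.

\subsection{Single crossing with monotone likelihood ratios}

The density in Theorem~\ref{thm:main} is multimodal, and one might hope that well-behaved noise restores uniqueness. The natural requirement is the monotone likelihood ratio property, which for additive noise means that $g$ is log-concave. Together with single crossing, this is the setting of Morris and Shin (2003, Lemma 2.3).

Our benchmark is the linear investment game $\pi^0(l,\theta):=\theta+2l-1$, for which the Laplacian selection holds under every regular noise.

\begin{theorem}\label{thm:logconcave}
Let $g$ be any symmetric log-concave density, and let $\bar c>0$. There is a $C^\infty$ payoff $\pi$ satisfying (A1)--(A5), with $\pi_\theta\ge1/2$, such that
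(i) $|\pi-\pi^0|\le\bar c$;
(ii) $\pi$ has the same sign as $\pi^0$ everywhere, and so satisfies single crossing; and
(iii) multiplicity is persistent for $(\pi,g)$, with common values and with private values.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:logconcave}.
\end{proof}

The theorem covers uniform, normal, logistic and Laplace noise. In the proof, $\mathcal N$ contains every odd integer, so the threshold equilibrium coexists with equilibria that switch three, five, seven times, and so on. By (ii), the two games have identical best responses under complete information.

The payoff differs from $\pi^0$ only when participation is close to $0$ or to $1$. Both modifications are used: one sustains the intervals on which action $0$ is played, and the other those on which action $1$ is played. This is why the result is compatible with the uniqueness theorem of Goldstein and Pauzner (2005), whose payoffs are non-monotone on one side only.

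\subsection{Bank runs}

In Goldstein and Pauzner (2005), a share $\iota$ of depositors is impatient and withdraws early. The others choose whether to run (action $0$) or wait (action $1$), so total withdrawals are $w=1-(1-\iota)l$. The bank promises $r_1\in(1,1/\iota)$ to early withdrawers. Its remaining assets return $R$ with probability $P(\theta)$, which is strictly increasing, and nothing otherwise. Utility $v$ is continuous, strictly increasing and smooth on $(0,\infty)$, with $v(0)=0$. The gain from waiting is
\begin{equation}\label{eq:GP}
\pi(l,\theta)=
\begin{cases}
P(\theta)\,v\!\left(\dfrac{(1-wr_1)R}{1-w}\right)-v(r_1)&\text{if }wr_1\le1,\\[8pt]
-\dfrac{v(r_1)}{wr_1}&\text{if }wr_1\ge1,
\end{cases}
\end{equation}
except in an upper region of states where waiting is dominant. The prior is uniform on $[0,1]$. With uniform noise the equilibrium is unique.

\begin{corollary}\label{cor:GP}
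Suppose that the Laplacian threshold $\theta^*$ is interior to the range of states where \eqref{eq:GP} applies, and that $P$ is $C^1$ near $\theta^*$. Then multiplicity is persistent, around $\theta^*$, for some $C^\infty$ noise density with compact support.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:GP}.
\end{proof}

However precise the signals, there are thus equilibria in which depositors run after some signals and wait after worse ones, throughout a non-vanishing range of fundamentals. No additional friction is needed. The rationing of withdrawals at a failed bank already supplies the violation of complementarities.

\section{An aggregate prediction}\label{sec:aggregate}

Although behavior is indeterminate state by state, one summary of it is the same in all equilibria.

\begin{proposition}\label{prop:aggregate}
Assume (A1)--(A4), and let $g$ be regular with compact support. For every $\sigma$, every equilibrium satisfies
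\[
\int\big[\Pi_\theta(l(\theta),\theta)-\Pi_\theta(1\{\theta>0\},\theta)\big]\dd\theta=0 .
\]
\end{proposition}
\begin{proof}
By dominance, $l$ equals $0$ below some $-X$ and $1$ above $X$. It is Lipschitz because $g$ has bounded variation. No translate of $a$ is a profitable deviation, so for every $\Delta$,
\[
\int\pi(l(\theta),\theta)\big[l(\theta)-l(\theta+\Delta)\big]\dd\theta=\int u(x)\big[a(x)-a(x+\Delta)\big]\dd x\ge0 .
\]
Dividing by $\Delta$ and letting $\Delta\to0$ from both sides gives $\int\pi(l,\theta)\,l'\dd\theta=0$. By the chain rule, $\int_{-X}^X\Pi_\theta(l(\theta),\theta)\dd\theta=\Pi(1,X)=\int_0^X\Pi_\theta(1,\theta)\dd\theta$.
\end{proof}

If $\pi=\theta+h(l)$, the identity reads $\int(l(\theta)-1\{\theta>0\})\dd\theta=0$. Non-monotone equilibria then change the states in which players act, but not how much they act in total.

\section{Conclusion}\label{sec:conclusion}

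The Laplacian selection is valued because it needs no knowledge of the noise distribution. We have shown that it has this property only if actions are strategic complements at the threshold state, and that single crossing with monotone likelihood ratios is no substitute. A model without complementarities must either justify the restriction to threshold strategies or restrict payoffs and noise jointly.

Our results concern the existence of equilibria. Each construction tailors one primitive to the other, and the interval of alternating play, while independent of $\sigma$, may be short. We make no claim about whether learning leads to these equilibria.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Amari, S. (1977). Dynamics of pattern formation in lateral-inhibition type neural fields. \emph{Biological Cybernetics} 27, 77--87.
\item Angeletos, G.-M., C. Hellwig and A. Pavan (2007). Dynamic global games of regime change: Learning, multiplicity, and the timing of attacks. \emph{Econometrica} 75, 711--756.
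\item Angeletos, G.-M. and I. Werning (2006). Crises and prices: Information aggregation, multiplicity, and volatility. \emph{American Economic Review} 96, 1720--1736.
\item Athey, S. (2001). Single crossing properties and the existence of pure strategy equilibria in games of incomplete information. \emph{Econometrica} 69, 861--889.
\item Carlsson, H. and E. van Damme (1993). Global games and equilibrium selection. \emph{Econometrica} 61, 989--1018.
\item Carr, J. and R. Pego (1989). Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$. \emph{Communications on Pure and Applied Mathematics} 42, 523--576.
\item Frankel, D., S. Morris and A. Pauzner (2003). Equilibrium selection in global games with strategic complementarities. \emph{Journal of Economic Theory} 108, 1--44.
\item Golden, D. (2026). Low-rank payoffs and limit uniqueness in global games. arXiv:2607.23360.
\item Goldstein, I. and A. Pauzner (2005). Demand-deposit contracts and the probability of bank runs. \emph{Journal of Finance} 60, 1293--1327.
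\item Hoffmann, E. and T. Sabarwal (2014). A global game with strategic substitutes and complements: Comment. Working paper, University of Kansas.
\item Hoffmann, E. and T. Sabarwal (2018). Monotone global games. MPRA Paper 88688.
\item Karp, L., I. H. Lee and R. Mason (2007). A global game with strategic substitutes and complements. \emph{Games and Economic Behavior} 60, 155--175.
\item Lukyanov, G. and Y. Yosifov (2026). Defense feedback and global-game selection. arXiv:2610.00323.
\item Miranda, C. (1940). Un'osservazione su un teorema di Brouwer. \emph{Bollettino dell'Unione Matematica Italiana} 3, 5--7.
\item Morris, S. and H. S. Shin (1998). Unique equilibrium in a model of self-fulfilling currency attacks. \emph{American Economic Review} 88, 587--597.
\item Morris, S. and H. S. Shin (2003). Global games: Theory and applications. In \emph{Advances in Economics and Econometrics}, Vol.~1. Cambridge University Press.
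\item Morris, S. and M. Yang (2022). Coordination and continuous stochastic choice. \emph{Review of Economic Studies} 89, 2687--2722.
\item S\'akovics, J. and J. Steiner (2012). Who matters in coordination problems? \emph{American Economic Review} 102, 3439--3461.
\item Ui, T. (2001). Robust equilibria of potential games. \emph{Econometrica} 69, 1373--1380.
\item Weinstein, J. and M. Yildiz (2007). A structure theorem for rationalizability with application to robust predictions of refinements. \emph{Econometrica} 75, 365--400.
\end{list}

\appendix
\section{Omitted proofs}

\subsection{Proof of Proposition~\ref{prop:classic}}\label{app:classic}

For small $\sigma$, (A1), (A2) and (A4) imply that every equilibrium has $a=0$ below $-\bar\theta$ and $a=1$ above $\bar\theta$. Let $x^-:=\inf\{x:a(x)>0\}$. Since $u$ is continuous, $u(x^-)\ge0$. Also $l(x^-+\sigma z)\le G(z)$, and $G(z)$ is uniformly distributed. Hence
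\[
0\le u(x^-)\le\E\,\pi(G(z),x^-+\sigma z)\le L(x^-)+K\sigma\E|z|.
\]
Likewise $L(x^+)\le K\sigma\E|z|$ for $x^+:=\sup\{x:a(x)<1\}$. The claim follows from (A2) and (A3). \qed

\subsection{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

Let $\alpha:=\min\alpha_j$ and $\beta:=\max\beta_j$. Below, $C$ denotes constants that depend only on $K,g,\alpha,\beta,r$. We will choose $\delta\in(0,1)$ and then $\delta_0\le\delta/(1+\beta)$. Let $N\in\mathcal N$ with $N\sigma\le\delta_0$, and consider configurations in the box
\[
|x_1|\le\delta/\sigma,\qquad d_j\in[\alpha_j,\beta_j]\quad(1\le j<N).
\]
On this box $|\sigma x_i|\le2\delta$ for all $i$. Write $u(y)$ for the true gain at the signal $\sigma y$ when the switch points are $\sigma x_i$, and let $S_j:=\sum_{i\le j}s_iu(x_i)$.

\emph{Step 1: two estimates.} We claim that
\begin{equation}\label{eq:est}
|S_j-T_j|\le C\delta\quad(j<N),\qquad |S_N-L(\sigma x_1)|\le CN\sigma .
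\end{equation}
The gains with private and common values differ by at most $K\sigma\E|z|$. This changes $S_j$ by at most $CN\sigma$, so it is enough to treat common values.

Put $q(l,\theta):=\pi(l,\theta)-h(l)$ and $Q(l,\theta):=\int_0^lq(m,\theta)\dd m$. Then $|q|\le K|\theta|$ and $Q(1,\theta)=L(\theta)$. Moreover, $Q_\theta$ is $K$-Lipschitz in $l$ and vanishes at $l=0$. We have $S_j-T_j=\int q(l(t),\sigma t)\,l_j'(t)\dd t$. As the noise has a finite mean, the chain rule gives, for every $t_0$,
\begin{equation}\label{eq:parts}
\int_{-\infty}^{t_0}q(l,\sigma t)\,l'\dd t=Q(l(t_0),\sigma t_0)-\sigma\int_{-\infty}^{t_0}Q_\theta(l,\sigma t)\dd t .
\end{equation}
Subtract $L(\sigma x_1)=L(\sigma t_0)-\sigma\int_{x_1}^{t_0}Q_\theta(1,\sigma t)\dd t$ and let $t_0\to\infty$. Since $T_N=0$,
\[
|S_N-L(\sigma x_1)|\le K\sigma\int\big|l(t)-1\{t>x_1\}\big|\dd t\le K\sigma(N\beta+\E|z|),
\]
which is the second estimate. For the first, write
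\[
S_j-T_j=\int_{-\infty}^{x_j}q\,l'\dd t-\int_{-\infty}^{x_j}q\,(l-l_j)'\dd t+\int_{x_j}^\infty q\,l_j'\dd t ,
\]
with $q$ evaluated at $(l(t),\sigma t)$. By \eqref{eq:parts}, the first integral is at most $2K\delta+K\sigma(N\beta+\E|z|)$ in absolute value. In the other two, expand the derivatives and substitute $z=t-x_i$ in the $i$th term. That term involves only $z$ with $|z|\ge\alpha|i-j|$, negative if $i>j$ and positive if $i\le j$. A given $z$ thus appears in at most $1+|z|/\alpha$ terms, and the two integrals total at most
\[
K\,\E\big[(2\delta+\sigma|z|)(1+|z|/\alpha)\big]\le C\delta .
\]

\emph{Step 2: indifference.} Choose $\delta$ so that $C\delta<\gamma$, and then $\delta_0$ so that $C\delta_0<\min\{L(\delta),-L(-\delta)\}$. By \eqref{eq:est} and (P1), each $S_j$ with $j<N$ has opposite signs on the faces $d_j=\alpha_j$ and $d_j=\beta_j$. Also, $S_N$ has opposite signs on the faces $x_1=\pm\delta/\sigma$. The Poincar\'e--Miranda theorem (Miranda, 1940) states that a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if each component has opposite signs on the corresponding pair of faces. Hence some configuration has $S_1=\dots=S_N=0$, that is, $u(x_i)=0$ for all $i$. By \eqref{eq:est}, $|L(\sigma x_1)|\le CN\sigma$, so the switch points $\sigma x_i$ tend to $0$ as $N\sigma\to0$.

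\emph{Step 3: optimality.} Suppose that $|y-x_i|\le r$. With common values,
\[
|u'(y)-U'(y)|=\Big|\int q\big(l(y+z),\sigma(y+z)\big)\dd g(z)\Big|\le C\delta .
\]
With private values, the second argument of $q$ is $\sigma y$ and there is an extra term of at most $K\sigma$, so the same bound holds. By (P2), $s_iu'>0$ on $[x_i-r,x_i+r]$. As $u(x_i)=0$, the gain has the right sign there.

Now let $y$ be at least $r$ away from every switch point. If $a(y)=0$, then $y<x_N$ and so $\sigma y\le2\delta$. By (A1), (A2) and (P2), $u(y)\le U(y)+K(2\delta+\sigma\E|z|)<0$. If $a(y)=1$, then $\sigma y\ge-2\delta$, and $u(y)>0$ in the same way. The configuration is therefore an equilibrium. \qed

\medskip
\emph{Verification of Remark~\ref{rem:local}.} If $g$ has compact support and $\delta_0$ is small, Steps 1 and 2 involve only states with $|\theta|\le4\delta$. So does Step 3 for $|\sigma y|\le3\delta$, where $|u-U|\le C\delta$ follows from (A1) alone. For $\sigma y<-3\delta$, the gain is an average of $\pi(0,\theta)$ over negative states. For $\sigma y>3\delta$, it is an average of $\pi(1,\theta)$ over positive states. Finally, under a prior density $f_0$ the gain has the same sign as the flat-prior gain for the payoff $f_0(\theta)\pi(l,\theta)/f_0(0)$, which has the same $h$.

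\subsection{Proof of Lemma~\ref{lem:design}}\label{app:design}

\emph{Step 1: the first four blocks.} Exchanging the names of the actions replaces $h$ by $\tilde h(l):=-h(1-l)$. Throughout, $k$ is either $h$ or $\tilde h$. In both cases $\int_0^mk\le0$ for all $m$, $\int_0^1k=0$, and $k(0)<0<k(1)$. Note that $\tilde h'(l)=h'(1-l)$, and put $H:=h(1)-h(0)=k(1)-k(0)$.

Since $h$ is not nondecreasing, $h'<0$ on some interval. Since $h(l)-h(1-l)$ runs from $-H$ to $H$, we have $h'(l)+h'(1-l)>0$ on some interval. We can thus pick $\lambda_-,\lambda_+\in(0,1)$ with
\[
p_-:=-h'(\lambda_-)>0,\qquad p_+:=h'(\lambda_+)+h'(1-\lambda_+)>0,\qquad h'(\lambda_+)>0,
\]
such that the four points $\lambda_\pm,1-\lambda_\pm$ are distinct and $h$ is $C^1$ near each. Define four blocks by
\[
\begin{array}{l|cccc}
\text{block }c&1&2&3&4\\\hline
\text{location }\lambda_c&\lambda_+&1-\lambda_+&1-\lambda_-&\lambda_-\\
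\text{mass }m_c&\mu&\mu&\kappa\mu&\kappa^2\mu\\
\text{relative width }\omega_c&1&1&1+\zeta&1+2\zeta
\end{array}
\]
With $M:=\sum_cm_c$, let
\[
g_0:=(1-M)\,1_{[0,1]}+\sum_c\frac{m_c}{\rho\,\omega_c}\,1_{[\lambda_c,\lambda_c+\rho\omega_c]} .
\]

Fix $r_0>0$ so that the intervals $[\lambda_c-3r_0,\lambda_c+3r_0]$ are disjoint subsets of $(0,1)$ on which $h$ is $C^1$, with $|h'|\le B$ say. Take $r_0$ small enough that $k(m')-k(m)\ge H/2$ whenever $m\le2r_0$ and $m'\ge1-2r_0$. The remaining parameters are chosen in the order $\kappa,\mu,n,\zeta,\rho,\epsilon$, as follows.
\begin{itemize}[itemsep=0pt]
\item $\kappa\in(0,1)$ satisfies $B\kappa^2\le\min\{p_+/400,\,p_-/64\}$.
\item $\mu$ is small. In particular $2M\le r_0$, $BM<H/2$, and $k'$ is within $\min\{p_+/400,\,p_-/2,\,h'(\lambda_+)/2\}$ of $k'(\lambda_c)$ on $[\lambda_c-2M,\lambda_c+2M]$.
\item $n$ is an odd integer with $(n-1)\mu h'(\lambda_+)/4\ge2\|h\|+2$.
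\item $\zeta\le1/20$, $\rho$ and $\epsilon$ are each small given all earlier choices.
\end{itemize}
An \emph{up-front} is a group of $n$ switch points leading from action $0$ to action $1$, with gaps in $\rho[1-\zeta,1+\zeta]$. A \emph{down-front} is a group of $n$ switch points leading from $1$ to $0$, with gaps in $\rho[1-\zeta,1]$. Exchanging the actions turns a down-front for $h$ into a configuration for $\tilde h$, and leaves $s_iU(x_i)$, $s_iU'$ and $(2a-1)U$ unchanged. So in Steps 2 and 3 we study one configuration $0=x_1<\dots<x_n$ under $(k,g_0)$, with $k=h$ for an up-front and $k=\tilde h$ for a down-front. Write $\hat x_i:=x_i/\rho$.

\emph{Step 2: (P1) inside a front.} Let
\[
A_c(s):=\frac1{\omega_c}\int_{s-\omega_c}^sa(\rho v)\dd v,\qquad \Lambda_c:=(1-M)\lambda_c+\sum_{c':\lambda_{c'}<\lambda_c}m_{c'},
\]
and let $\bar x$ be the measure of $\{a=0\}\cap[0,x_n]$. Note that $[\Lambda_c,\Lambda_c+m_c]\subset[\lambda_c-M,\lambda_c+M]$. For $|y|\le r_0$ and $0\le z\le\rho\omega_c$,
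\begin{gather}
l(y+\lambda_c+z)=\Lambda_c+(1-M)(y+z-\bar x)+m_cA_c\big((y+z)/\rho\big),\label{eq:level}\\
U(y)=(1-M)\int_y^{y+1}k(l(t))\dd t+\sum_c\frac{m_c}{\rho\omega_c}\int_0^{\rho\omega_c}k\big(l(y+\lambda_c+z)\big)\dd z .\label{eq:U}
\end{gather}
Let $A_{c,j}$ be the analogue of $A_c$ for the strategy that stops switching after $x_j$, so that $A_{c,j}'=\omega_c^{-1}\sum_{i\le j}s_i1_{(\hat x_i,\hat x_i+\omega_c)}$.

Evaluate \eqref{eq:U} at $y=x_i$. Up to $O(\rho)$, the first term does not depend on $i$, and the middle term of \eqref{eq:level} can be dropped. Now use $\sum_{i\le j}s_i=e_j$ and $m_c\int k(\Lambda_c+m_cA_{c,j})A_{c,j}'\dd s=e_j\int_{\Lambda_c}^{\Lambda_c+m_c}k$. For some $C_1$ independent of $j$, this yields
\[
T_j=e_jC_1+\sum_cm_c\int\big[k(\Lambda_c+m_cA_c)-k(\Lambda_c+m_cA_{c,j})\big]A_{c,j}'\dd s+O(\rho).
\]
Taking $j=n$ shows that $C_1=O(\rho)$. For $j<n$, the integrand vanishes unless $\hat x_{j+1}<s<\hat x_j+\omega_c$. Because $\omega_c<2(1-\zeta)$, on that interval $A_{c,j}'=s_j/\omega_c$ and $A_c-A_{c,j}=-s_j(s-\hat x_{j+1})/\omega_c$. Hence, with $d:=d_j/\rho$,
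\[
T_j=F+O(\rho),\qquad F:=-\frac12\sum_cm_c^2\,\bar k_c\,(1-d/\omega_c)_+^2 ,
\]
where $\bar k_c$ is an average of $k'$ over points within $M$ of $\lambda_c$. There are three endpoints to check.
\begin{itemize}[itemsep=0pt]
\item At $d=1-\zeta$, for either $k$, blocks 1 and 2 contribute at most $-p_+\mu^2\zeta^2/4$, and blocks 3 and 4 at most $9B\kappa^2\mu^2\zeta^2$. So $F\le-p_+\mu^2\zeta^2/5$.
\item At $d=1+\zeta$ with $k=h$, only block 4 contributes, and $\bar k_4\le-p_-/2$. So $F\ge p_-\kappa^4\mu^2\zeta^2/16$.
\item At $d=1$ with $k=\tilde h$, we have $\bar k_3\le-p_-/2$. Block 3 contributes at least $p_-\kappa^2\mu^2\zeta^2/16$, and block 4 at least $-2B\kappa^4\mu^2\zeta^2$. So $F\ge p_-\kappa^2\mu^2\zeta^2/32$.
\end{itemize}
For small $\rho$, (P1) therefore holds at every gap of the front, with $\tau_j=-1$. In addition, $|F|\le18B\mu^2\zeta^2$ for all admissible $d$. For small $\zeta$ and $\rho$ it follows that
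\begin{equation}\label{eq:small}
|U(x_i)|=|T_i-T_{i-1}|\le0.05\,p_+\mu^2 .
\end{equation}

\emph{Step 3: (P2) for a front, with $r=\rho/4$.} First let $|y|\ge r_0$. Denote by $U^\circ$ the gain under uniform noise on $[0,1]$ and a single switch at $0$. Then
\[
U^\circ(y)=yk(1)-\int_0^yk\quad\text{on }[0,1],\qquad U^\circ(y)=|y|k(0)+\int_0^{1+y}k\quad\text{on }[-1,0],
\]
and $U^\circ$ is constant on each side of $[-1,1]$. So $\operatorname{sign}(y)U^\circ(y)\ge r_0\min\{k(1),-k(0)\}$. The two noise densities differ by at most $2M$ in $L^1$, and the two aggregates differ by at most $2M+2n\rho$ everywhere. For small $\mu$, and then small $\rho$, $U$ obeys the same bound with half the margin.

Now let $|y|\le r_0$, and write $y=\rho s$. Differentiating \eqref{eq:U} with the help of \eqref{eq:level} gives
\[
U'(y)=D(y)+\frac1\rho\sum_c\sum_is_i\,m_c^2\,\bar k_{c,i}\,\frac{(\omega_c-|s-\hat x_i|)_+}{\omega_c^2}.
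\]
Here each $\bar k_{c,i}$ is an average of $k'$ over points within $2M$ of $\lambda_c$, and $D(y)/(1-M)$ is within $BM$ of $k(l(y+1))-k(l(y))$. Since $l(y)\le2r_0$ and $l(y+1)\ge1-2r_0$, we have $0<D\le2\|h\|+B$. At most three indices $i$ contribute to the double sum. By the choice of $\kappa$ and $\mu$, for small $\rho$,
\begin{equation}\label{eq:slope}
\Big|\frac{\rho\,U'(y)}{p_+\mu^2}-\sum_is_i\,(1-|s-\hat x_i|)_+\Big|\le\frac1{20}.
\end{equation}

Let $x_i$ be the switch point nearest to $y$, and put $v:=|s-\hat x_i|$. If $v\le0.525$, only $x_i$ and its two neighbors enter the sum in \eqref{eq:slope}, and the neighbors contribute at most $v+\zeta$ and $\zeta$ in absolute value. Therefore
\[
s_i\,\rho\,U'(y)\ge p_+\mu^2(0.85-2v).
\]
For $v\le1/4$ this is the first part of (P2). The integral $0.85v-v^2$ is at least $0.15$ on $[1/4,\,0.525]$. So, for $v$ in this range,
\begin{equation}\label{eq:margin}
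(2a(y)-1)\big(U(y)-U(x_i)\big)\ge0.15\,p_+\mu^2 .
\end{equation}
This covers all remaining $y\in[x_1,x_n]$, since no gap exceeds $1.05\rho$.

Outside $[x_1,x_n]$, \eqref{eq:slope} gives $\rho U'\ge p_+\mu^2((1-v)_+-0.05)$ for $1/4\le v\le1.1$. The integral of this lower bound from $1/4$ to any such $v$ is nonnegative. For $v\ge1.1$ we have $U'=D>0$. Hence \eqref{eq:margin} holds there as well, and together with \eqref{eq:small} it gives the second part of (P2).

\emph{Step 4: coupling the fronts.} Add a fifth block:
\[
g:=(1-\epsilon)\,g_0+\frac{\epsilon}{\zeta\rho}\,1_{[6,\,6+\zeta\rho]} .
\]
Consider configurations made of alternating up-fronts and down-fronts, so that $\mathcal N=\{n,3n,5n,\dots\}$. The \emph{long gap} between two consecutive fronts ranges over
\[
[\,6-\lambda_c-n\rho,\ 6-\lambda_c-(n-1)\rho\,],
\]
where $c=1$ if the next front is an up-front and $c=2$ if it is a down-front. Long gaps exceed $4$.

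Let $j$ be a long gap. In the last expression of \eqref{eq:T}, $l-l_j$ vanishes for $t<x_{j+1}$. For $t\ge x_{j+1}$, the only terms in $l_j'$ come from the fifth block and the $n$ switch points just before the gap. Thus, with $I_i:=[x_i+6,\,x_i+6+\zeta\rho]$,
\begin{equation}\label{eq:long}
T_j=\epsilon\sum_{i=j-n+1}^js_i\,\frac1{\zeta\rho}\int_{I_i}\big[h(l(t))-h(l_j(t))\big]\dd t .
\end{equation}
On $I_i$, $l_j$ is within $\epsilon$ of $e_j$, and $l$ is within $\epsilon$ of the aggregate generated under $g_0$ by the next front alone. Put $s^*:=(6-\lambda_c-d_j)/\rho\in[n-1,n]$. The points of $I_i$ have the form $x_{j+1}+\lambda_c+\rho s$, with $s=s^*-(j-i)+O(n\zeta)$.

Define $\varphi(v):=h(\Lambda_1+\mu v)$ if $c=1$, and $\varphi(v):=h(1-\Lambda_2-\mu v)$ if $c=2$. In both cases the argument of $h$ is within $M$ of $\lambda_+$ for $v\in[0,1]$, so $|\varphi(1)-\varphi(0)|\ge\mu h'(\lambda_+)/2$. Let $A^\circ$ be the function $A_c$ for a front with all gaps equal to $\rho$. By \eqref{eq:level} and \eqref{eq:long}, as $\epsilon\to0$, then $\rho\to0$, then $\zeta\to0$,
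\[
\frac{s_jT_j}{\epsilon}\ \longrightarrow\ \sum_{\nu=0}^{n-1}(-1)^\nu\,\varphi\big(A^\circ(s^*-\nu)\big)-h(e_j),
\]
uniformly in $N$, $j$ and the gaps. On $\{0,1,\dots,n\}$, $A^\circ$ equals $0$ at even integers and $1$ at odd ones. The limits at $s^*=n$ and $s^*=n-1$ are therefore, respectively,
\[
\tfrac{n-1}2\big[\varphi(1)-\varphi(0)\big]+\varphi(1)-h(e_j)
\quad\text{and}\quad
-\tfrac{n-1}2\big[\varphi(1)-\varphi(0)\big]+\varphi(0)-h(e_j).
\]
By the choice of $n$, they have opposite signs and absolute values of at least $2$. So (P1) holds at the long gaps with margin $\epsilon$, for a sign $\tau_j$ that depends only on $c$.

It remains to check that Steps 2 and 3 survive. Under $g_0$, the value $U(y)$ depends only on $a$ restricted to $[y-1,y+1]$, which meets at most one front. As $\epsilon\to0$, both $U$ and $U'(y)=-\int h(l(y+z))\dd g(z)$ converge to their values under $g_0$, uniformly in $y$ and in the configuration. This preserves (P2). For a gap $j$ inside a front, let $j_0$ be the preceding long gap, or $0$ if there is none. Then $T_j=T_{j_0}+\sum_{j_0<i\le j}s_iU(x_i)$, and $|T_{j_0}|\le2n\|h\|\epsilon$ by \eqref{eq:long}. This preserves (P1). Hence $(h,g)$ has a pattern.

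\emph{Step 5: smoothing.} Convolve $g$ with a $C^\infty$ density whose support shrinks to $\{0\}$. The aggregates $l$ and $l_j$ are Lipschitz with a common constant, so they converge uniformly over configurations, and so do $U$ and $U'$. The last integral in \eqref{eq:T} runs over an interval of bounded length, on which $l_j'$ has boundedly many terms. So $T_j$ converges uniformly too. The pattern survives with $\gamma/2$ in place of $\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:logconcave}}\label{app:logconcave}

Let $g$ have support of length $D\in(0,\infty]$. For $0<w<D$, put $\eta_w:=G(-w/2)$, which is positive and tends to $0$ as $w\to D$. We choose $c>0$, then $\alpha$, then $\beta$, with $\alpha<\beta<D$, $\eta_\alpha\le1/4$ and $\eta_\beta<\eta_\alpha/4$.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[\eta_\beta/2,\eta_\alpha/4]$ and to $0$ outside $[\eta_\beta/4,\eta_\alpha/2]$. Let $\psi:\mathbb R\to[0,1]$ be smooth and supported in $[-1/2,1/2]$, with $\psi(0)=1$ and $|\psi'|\le4$. For $c\le\min\{\bar c,1/8\}$, define
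\[
\pi(l,\theta):=\theta+2l-1+c\,\psi(\theta)\big[\chi(l)-\chi(1-l)\big].
\]
Then $1/2\le\pi_\theta\le3/2$ and $L(\theta)=\theta$. Wherever the perturbation is nonzero, $|\pi^0|\ge1/4>c$. This gives (A1)--(A5), (i) and (ii). By Lemma~\ref{lem:chain}, it suffices to find a pattern. We take $[\alpha_j,\beta_j]=[\alpha,\beta]$ and $\tau_j=1$ for all $j$, and let $\mathcal N$ be the set of all odd positive integers.

\emph{Step 1: (P2).} The density $f:=g*g$ is even, continuous, nonincreasing on $[0,\infty)$, and zero on $[D,\infty)$. Choose $r>0$ and $\alpha_0\in(2r,D)$ with
\[
f(r)>2f(\alpha_0-r),\qquad\int_0^rf>\int_{\alpha_0-r}^\infty f .
\]
If $D=\infty$, take $r=1$ and $\alpha_0$ large. Otherwise take $\alpha_0=D-r$ with $r$ small.

Suppose that all gaps are at least $\alpha_0$. For the unperturbed payoff $2l-1$, the gain is $U_0=2f*a-1$, so $U_0'(y)=2\sum_is_if(y-x_i)$. If $|y-x_i|\le r$, the terms on each side of $x_i$ alternate in sign and decrease in size. Hence $s_iU_0'(y)\ge2[f(r)-2f(\alpha_0-r)]$.

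If $y$ lies in an interval of constancy of $a$, at distances $b,b'\in[r,\infty]$ from its ends, then $b+b'\ge\alpha_0$. By concavity of $b\mapsto\int_0^bf$,
\[
(2a(y)-1)U_0(y)\ge2\Big[\int_0^bf+\int_0^{b'}f\Big]-1\ge2\Big[\int_0^rf-\int_{\alpha_0-r}^\infty f\Big].
\]
The perturbation changes $U$ by at most $c$ and $U'$ by at most $c\int|\mathrm dg|$. Fix $c$ so small that (P2) holds for every choice of $\alpha\ge\alpha_0$, $\beta$ and $\chi$.

\emph{Step 2: a formula for $T_j$.} Since $g$ is even and $h(1-l)=-h(l)$, replacing $a(y)$ by $1-a(-y)$ replaces $U(y)$ by $-U(-y)$. As $T_N=0$, this turns $(T_j,d_j)$ into $(T_{N-j},d_{N-j})$. It is thus enough to consider odd $j$, for which $a=1$ on $(x_j,x_{j+1})$.

Split the share of players taking action $0$ into
\[
v_-(t):=\int_{-\infty}^{x_j}(1-a(x))g(t-x)\dd x,\qquad v_+(t):=\int_{x_{j+1}}^\infty(1-a(x))g(t-x)\dd x ,
\]
and put $v:=v_-+v_+$. Then $l=1-v$ and $l_j=1-v_-$. All gaps are shorter than $D$, so $\{v>0\}$ is an interval $(-\infty,\bar t)$, with $\bar t\le\infty$. On it, let $\varrho:=v_-/v$.

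Log-concavity gives $g(t-x)g(t'-x')\ge g(t-x')g(t'-x)$ for $x<x'$ and $t<t'$. Integrating, $v_-(t)v_+(t')\ge v_+(t)v_-(t')$, so $\varrho$ is nonincreasing. Hence $\mathrm d\nu:=-\varrho'(t)\dd t$ is a measure of mass at most $1$, and its image under $\varrho$ is Lebesgue measure on a subinterval of $[0,1]$.

Let $\Psi(v):=\int_0^vh(1-m)\dd m$, so that $\Psi(0)=\Psi(1)=0$. Substitute $v_-=\varrho v$ in $T_j=-\int\Psi'(v)\,v_-'\dd t$ and integrate by parts. The boundary terms vanish, because $v\to1$ at $-\infty$ and $v\to0$ at $\bar t$. We obtain
\begin{equation}\label{eq:avg}
T_j=\int\big[v\Psi'(v)-\Psi(v)\big]\dd\nu=\int\big[-v^2+c\,\Gamma(v)\big]\dd\nu ,
\end{equation}
where $|\Gamma|\le2$, and $\Gamma(v)=\int_0^v\chi-v\chi(v)$ for $v\le1/2$. In particular,
\begin{equation}\label{eq:Gamma}
\Gamma\le-\eta_\beta/4\ \text{ on }[\eta_\beta/2,\eta_\alpha/4],\qquad\Gamma\ge\eta_\alpha/8\ \text{ on }[\eta_\alpha/2,1/2].
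\end{equation}

\emph{Step 3: where $\nu$ concentrates.} Let $w:=d_j$ and $\eta:=\eta_w$. The function $G$ is log-concave, so
\[
\varrho(1-\varrho)v^2=v_-v_+\le G(x_j-t)\,G(t-x_{j+1})\le\eta^2 .
\]
Using $v\le1$ and $\min\{1,y\}\le y^{3/4}$,
\begin{equation}\label{eq:moment}
\int v^2\dd\nu\le\eta^{3/2}\int_0^1\big(y(1-y)\big)^{-3/4}\dd y\le8\eta^{3/2}.
\end{equation}
For $s\ge0$, log-concavity also gives $G(-s-\alpha)\le2G(-\alpha)G(-s)\le G(-s)/2$. Action $0$ is played on an interval of length at least $\alpha$ on each side of the gap. So, for $t\in[x_j,x_{j+1}]$,
\[
v_-(t)\ge\tfrac12G(x_j-t),\qquad v_+(t)\ge\tfrac12G(t-x_{j+1}),\qquad\text{and hence}\quad v(t)\ge\eta/2 .
\]
Moreover, $v(x_j)\ge1/4$ and $v_+(x_j)\le G(-w)\le2\eta^2$. Thus $1-\varrho(x_j)\le8\eta^2$, and likewise $\varrho(x_{j+1})\le8\eta^2$. It follows that $\nu([x_j,x_{j+1}])\ge1-16\eta^2$. Combining this with \eqref{eq:moment}, for every $b\in(0,1]$,
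\begin{equation}\label{eq:conc}
\nu\{\eta/2\le v\le b\}\ge1-24\,\eta^{3/2}/b^2 .
\end{equation}

\emph{Step 4: (P1).} If $d_j=\alpha$, apply \eqref{eq:avg}--\eqref{eq:conc} with $b=1/2$:
\[
T_j\ge\frac{c\,\eta_\alpha}8\big(1-96\eta_\alpha^{3/2}\big)-(192c+8)\,\eta_\alpha^{3/2}.
\]
Fix $\alpha\ge\alpha_0$ so close to $D$ that the right side is positive. If $d_j=\beta$, take $b=\eta_\alpha/4$ and put $\epsilon:=384\,\eta_\beta^{3/2}/\eta_\alpha^2$. Then
\[
T_j\le-\frac{c\,\eta_\beta}4(1-\epsilon)+2c\,\epsilon ,
\]
which is negative once $\beta$ is close enough to $D$. Neither bound depends on $N$, $j$ or the other gaps, so (P1) holds. \qed

\section{The assumptions in the bank-run model}\label{app:GP}

We prove Corollary~\ref{cor:GP}. Let $l_0\in(0,1)$ be the share of waiting depositors at which $wr_1=1$. Both branches of \eqref{eq:GP} equal $-v(r_1)$ at $l_0$. So $\pi$ and $\pi_\theta$ are continuous near $\theta^*$, and $h=\pi(\cdot,\theta^*)$ is $C^1$ on $(0,l_0)$ and on $(l_0,1)$.

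On $[0,l_0]$, $h$ is negative and strictly decreasing, because $w$ falls as $l$ rises. On $[l_0,1]$ it is strictly increasing, because $r_1>1$. Since $\int_0^1h=0$, it follows that $h(0)<0<h(1)$ and that $h$ crosses zero once. Hence $\Phi\le0$, and Lemma~\ref{lem:design}, which involves only $h$, provides a smooth compactly supported $g$ with a pattern.

Finally, $L$ is strictly increasing near $\theta^*$, $\pi(0,\theta)=-v(r_1)/r_1<0$ for $\theta\le\theta^*$, and $\pi(1,\theta)>0$ for $\theta\ge\theta^*$. The prior is constant near $\theta^*$. Lemma~\ref{lem:chain} therefore applies in the form given in Remark~\ref{rem:local}. \qed

\end{document}
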